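\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\stab}{\mathsf{stab}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\hd}{\operatorname{hd}}
\newcommand{\dep}{\operatorname{depth}}
\newcommand{\sgn}{\operatorname{sign}}

\title{Groups with a horofunction boundary of finite height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that in any Cayley graph of an infinite finitely generated group, the Cantor--Bendixson height of the horofunction boundary is at least the Hirsch dimension of the group. When the height is finite, equality holds exactly for the virtually Abelian groups. For $d\le 3$, a group is virtually $\Z^d$ if and only if one (equivalently, each) of its Cayley graphs has a boundary of height $d$. We also show that a coherent group with one countable horofunction boundary is virtually nilpotent. No assumption on growth is made.
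\end{abstract}

\maketitle

\section{Introduction}

The horofunction boundary of a Cayley graph depends on the generating set, and it is not clear how much of the group can be read from it. Ron-George and Yadin \cite{RY} asked which of its properties are common to all Cayley graphs of a group. They proved that the virtually $\Z$ groups are the only infinite groups whose boundaries are all finite. Together with Bodart \cite{BRY} they later showed that a single Cayley graph with finitely many Busemann points suffices.

After finite boundaries come countable ones. Karlsson observed that a countable boundary contains a finite orbit, so that the group virtually surjects onto $\Z$ (see \cite{Karlsson}). Such a surjection is the first stage in the proof of Gromov's theorem \cite{Gromov}. This led Tointon and Yadin \cite{TY} to conjecture that polynomial growth forces countably many Busemann points. Bodart and Tashiro \cite{BT} disproved the conjecture, and showed that already the Heisenberg group has uncountably many horofunctions.

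We consider the opposite direction: what does a small boundary say about the group? The second stage of Gromov's argument is an induction, which passes to the kernel of the surjection. It cannot be copied directly, since the kernel may be distorted and its own word metrics need not be visible in the boundary. We instead run an induction inside one fixed boundary, on the Cantor--Bendixson rank of its points. The step is Lemma \ref{lem:descent}: if an infinite finitely generated subgroup fixes a horofunction, then one of its codimension one subgroups fixes a point of smaller rank.

Relations between periodicity and Cantor--Bendixson rank are familiar for countable subshifts over $\Z^2$, see \cite{BDJ}. The boundaries of Abelian groups were described by Develin \cite{Develin}.

\subsection{Notation and precise statement of results}

Let $G$ be an infinite group with a finite symmetric generating set $S$, and let $\Gamma$ be the Cayley graph, with metric $d_S$ and word length $|\cdot|$. For $g\in G$ put $b_g(u)=d_S(g,u)-|g|$. Let $X$ be the closure of $\{b_g:g\in G\}$ under pointwise convergence. It is compact and metrizable. The \textbf{horofunction boundary} is $\p\Gamma=X\setminus\{b_g:g\in G\}$.

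For a space $Y$, let $Y'$ be its set of accumulation points, and let $Y^{(\alpha)}$ be the iterated derived sets. The \textbf{height} $\hgt(Y)$ is the least integer $n$ with $Y^{(n)}=\emptyset$, or $\infty$ if there is no such integer. Thus $\hgt(\p\Gamma)=1$ means that the boundary is finite, and $\hgt(\p\Gamma)\le2$ means that it has finitely many accumulation points. A boundary of finite height is countable.

A \textbf{chain} of length $m$ is a sequence of groups $L_0\rhd L_1\rhd\cdots\rhd L_m$ with $L_i/L_{i+1}\cong\Z$ for all $i<m$. The \textbf{Hirsch dimension} $\hd(G)$ is the supremum of the lengths of chains in which $L_0$ has finite index in $G$. For groups of subexponential growth this is the invariant introduced in \cite{BTY}. It bounds the first Betti number of every finite index subgroup, and it equals the Hirsch length when $G$ is virtually polycyclic.

\begin{theorem}\label{thm:main}
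Let $G$ be an infinite finitely generated group and let $d\ge1$. The following are equivalent.
\begin{enumerate}
\item $G$ is virtually $\Z^d$.
\item $\hd(G)\ge d$, and every Cayley graph of $G$ has $\hgt(\p\Gamma)=d$.
\item $\hd(G)\ge d$, and some Cayley graph of $G$ has $\hgt(\p\Gamma)\le d$.
\end{enumerate}
If $d\le3$, they are also equivalent to:
\begin{enumerate}
\item[(4)] Some Cayley graph of $G$ has $\hgt(\p\Gamma)=d$.
\end{enumerate}
\end{theorem}

The case $d=1$ is the characterization of finite horofunction boundaries from \cite{RY,BRY}. By Varopoulos's classification of recurrent groups, the cases $d\le2$ say that simple random walk on $\Gamma$ is recurrent if and only if $\p\Gamma$ has finitely many accumulation points.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $(1)\Rightarrow(2)$, the lower bound on the height is in Lemma \ref{lem:main} and the upper bound is Proposition \ref{prop:abelian}. Condition (2) clearly implies (3) and (4), and $(3)\Rightarrow(1)$ follows from Lemma \ref{lem:main}.

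Assume (4) with $d\le3$. By what was just shown, it suffices to prove that $G$ is virtually Abelian. Suppose it is not. If $G$ were virtually nilpotent, then $\hd(G)\ge3$, and Lemma \ref{lem:main} would give $d\ge4$. So $G$ is not virtually nilpotent, and the same lemma gives $d\ge\hd(G)+2$. Since $\hd(G)\ge1$ by Proposition \ref{prop:countable}, we get $d=3$ and $\hd(G)=1$. Proposition \ref{prop:three} excludes this case.
\end{proof}

The induction also works for countable boundaries of infinite height. Recall that a group is \textbf{coherent} if all its finitely generated subgroups are finitely presented.

\begin{theorem}\label{thm:countable}
Suppose that some Cayley graph of $G$ has a countable horofunction boundary. The following are equivalent.
\begin{enumerate}
\item $G$ is virtually nilpotent.
\item $G$ is coherent.
\item Every locally virtually nilpotent subgroup of $G$ is finitely generated.
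\end{enumerate}
\end{theorem}

The proof is in Section \ref{sec:countable}. These results fall short of a full classification. We were not able to prove the following statement, which would extend condition (4) of Theorem \ref{thm:main} to all $d$.

\begin{conj}
If some Cayley graph of $G$ has a countable horofunction boundary, then $G$ is virtually Abelian.
\end{conj}

\section{The action on a countable boundary}

The group $G$ acts on $X$ by homeomorphisms, via $g.h(u)=h(g^{-1}u)-h(g^{-1})$, and $g.b_u=b_{gu}$. It is convenient to write $f_h(g)=h(g^{-1})$. Then
\begin{equation}\label{eq:cocycle}
f_{b_u}(g)=|gu|-|u|,\qquad f_h(g'g)=f_h(g)+f_{g.h}(g'),\qquad |f_h(g)|\le|g|.
\end{equation}
In particular, $f_h$ is a homomorphism from $\stab(h)$ to $\Z$. Horofunctions are unbounded below \cite[Proposition 2.2]{RY}. Being Lipschitz, they remain so on any finite index subgroup.

Every $h\in X$ other than $b_1$ takes the value $-1$ on some generator. Hence the points $b_g$ are isolated, and $X'=\p\Gamma$. When $X$ is countable, each $h\in X$ has a \textbf{rank} $\rho(h)$, the largest ordinal $\alpha$ with $h\in X^{(\alpha)}$. We use the following standard facts.
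\begin{itemize}
\item The rank is constant on orbits.
\item Each point has a clopen neighborhood in which all other points have smaller rank.
\item On a non-empty compact set the rank attains a maximum, and it does so at finitely many points.
\end{itemize}
The points of rank $0$ are the $b_g$. If $\hgt(\p\Gamma)$ is finite, it equals $\max_X\rho$.

Part (1) of the next proposition is Karlsson's observation.

\begin{proposition}\label{prop:countable}
Assume that $\p\Gamma$ is countable.
\begin{enumerate}
\item For any $L\le G$, every non-empty closed $L$-invariant subset of $X$ contains a finite $L$-orbit. Consequently $\hd(G)\ge1$.
\item $G$ has subexponential growth.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The points of maximal rank form a finite invariant set. For $L=G$ and the subset $\p\Gamma$ we obtain a horofunction $h$ whose stabilizer has finite index, and $f_h$ is a non-zero homomorphism on it.

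(2) Order $S$, and call a word \emph{normal} if it is the lexicographically first geodesic word for its value. Subwords of normal words are normal. Let $\Sigma$ be the subshift of infinite words whose prefixes are all normal. Each word in $\Sigma$ labels a geodesic from $1$, which converges to a horofunction \cite[Lemma 3.2]{RY}.

Suppose two such geodesics $\gamma\ne\gamma'$ have the same limit $h$. Say they first differ at step $t$, where $\gamma$ has the smaller letter. Since $h(\gamma_t)=-t$, we have $d_S(\gamma_t,\gamma'_s)=s-t$ for large $s$. This gives a geodesic word for $\gamma'_s$ that precedes its normal word, which is absurd. So $\Sigma$ is countable.

All invariant probability measures on $\Sigma$ are therefore carried by periodic points, and $\Sigma$ has zero topological entropy by the variational principle. That is, the number $e_m$ of prefixes of length $m$ of words in $\Sigma$ satisfies $e_m^{1/m}\to1$. Given $m$, K\"onig's lemma provides $M$ such that a normal word of length $m$ is one of these prefixes whenever it has a normal extension by $M$ letters. The sphere of radius $n$ thus has at most $e_m^{n/m}|S|^{m+M}$ elements.
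\end{proof}

We need two classical facts about a finitely generated group of subexponential growth. The kernel of any homomorphism from it to $\Z$ is finitely generated \cite{Rosset}. If it is elementary amenable, then it is virtually nilpotent \cite{Chou}.

\section{Boundaries of finite height}

The goal of this section is the following.

\begin{lemma}\label{lem:main}
Let $\Gamma$ be a Cayley graph of $G$ with $\hgt(\p\Gamma)<\infty$. Then
$$
\hgt(\p\Gamma)\ \ge\
\begin{cases}
\hd(G)&\text{always,}\\
\hd(G)+1&\text{if $G$ is not virtually Abelian,}\\
\hd(G)+2&\text{if $G$ is not virtually nilpotent.}
\end{cases}
$$
\end{lemma}

We prove it after three preparatory lemmas. Let $L$ be a group with a finite symmetric generating set $T$, acting on a set $O$. For $E\subset O$, let $\p E$ be the set of $p\in O$ such that, for some $s\in T$, exactly one of $p$ and $s.p$ lies in $E$. This set is finite if and only if $E\,\triangle\, l.E$ is finite for every $l\in L$. Call $E$ a \textbf{cut} if $\p E$ is finite while $E$ and $O\setminus E$ are infinite. A subgroup $H\le L$ has \textbf{codimension one} if $L/H$ has a cut, that is, if its Schreier graph has at least two ends.

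\begin{lemma}\label{lem:descent}
Assume that $X$ is countable. Let $y\in X$, let $L\le\stab(y)$ be infinite and finitely generated, and put $\theta=f_y|_L$. Let $b_{g_n}\to y$. Then there are $z\in X$ and a codimension one subgroup $H\le L$ such that:
\begin{enumerate}
\item $\rho(z)<\rho(y)$, $H\le\stab(z)$, and $f_z|_H=\theta|_H$.
\item Along a subsequence, there are $l_n\in L$ with $b_{l_ng_n}\to z$ and with $|l_ng_n|-|g_n|-\theta(l_n)$ independent of $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:cocycle}, $L$ acts by homeomorphisms on $W=X\times\Z$, via
$$ l.(h,c)=\big(l.h,\ c+f_h(l)-\theta(l)\big). $$
The rank of $(h,c)$ in $W$ is $\rho(h)$. The point $p=(y,0)$ is fixed, and it is the limit of $p_n=(b_{g_n},0)$. Let $W_\infty$ be the set of all subsequential limits of sequences $l_n.p_n$ with $l_n\in L$. It is closed and invariant.

The second coordinates of $l.p_n$ and $l^{-1}.p_n$ add up to $|lg_n|+|l^{-1}g_n|-2|g_n|$, which is unbounded in $l$. Hence no orbit $L.p_n$ lies in a compact subset of $W$.

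Call a compact open set $\Omega\subset W$ \emph{admissible} if it contains $p$ and all its other points have rank less than $\rho(y)$. Such sets exist. For admissible $\Omega$, the set $\p\Omega$ is compact. Each of its points is in the orbit of a point of $\Omega\setminus\{p\}$, so it has rank less than $\rho(y)$. For large $n$ the orbit $L.p_n$ meets both $\Omega$ and its complement, and so it meets $\p\Omega$. By compactness, $\p\Omega\cap W_\infty\ne\emptyset$.

Choose an admissible $\Omega$ for which the maximal rank $\alpha$ on $\p\Omega\cap W_\infty$ is as small as possible. Let $O_1,\dots,O_k\subset W_\infty$ be the orbits of the finitely many points at which this maximum is attained. Each $O_i$ consists of points of rank $\alpha$, so $\p\Omega\cap O_i$ is finite.

We claim that $\Omega\cap O_i$ is a cut of $O_i$ for some $i$. If not, each $\Omega\cap O_i$ is finite or cofinite in $O_i$. Then there is a finite set $F\subset\bigcup_iO_i$ such that $\Omega\triangle F$ contains each $O_i$ or is disjoint from it. Take a compact open $N\supset F$ whose other points have rank less than $\alpha$. The set $\Omega\triangle N$ is admissible, and it agrees with $\Omega\triangle F$ on points of rank at least $\alpha$. Its boundary therefore contains no point of $W_\infty$ of rank at least $\alpha$. This contradicts the choice of $\Omega$, and proves the claim.

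Take a point $(z,c)$ in such an orbit $O_i$, and let $H$ be its stabilizer in $L$. Then $H$ has codimension one, and (1) holds by the definition of the action. Part (2) says that $(z,c)\in W_\infty$.
\end{proof}

For the next two lemmas, assume that $X$ is countable and fix a chain $L_0\rhd\cdots\rhd L_m$ of subgroups of $G$. For $M\le L_0$ define
$$
\dep(M)=\#\{i<m: M\cap L_i\not\subset L_{i+1}\}+
\begin{cases}1&\text{if $M\cap L_m$ is infinite,}\\0&\text{otherwise.}\end{cases}
$$
The depth is monotone under inclusion, and it does not change on passing to a finite index subgroup. It is positive exactly when $M$ is infinite. The next proof uses a standard argument from the theory of ends of pairs of groups; compare \cite{Scott}.

\begin{lemma}\label{lem:depth}
Let $M\le L_0$ be finitely generated and let $H\le M$ have codimension one. Then $H$ contains a finitely generated subgroup of depth at least $\dep(M)-1$.
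\end{lemma}

\begin{proof}
We use induction on $\dep(M)$. For depth at most $1$, take the trivial subgroup. Otherwise let $i$ be the largest index with $M\subset L_i$. Then $i<m$. The group $N=M\cap L_{i+1}$ is normal in $M$ with quotient $\Z$, so it is finitely generated. Its depth is $\dep(M)-1$.

Let $E$ be a cut of $M/H$. The $N$-orbits in $M/H$ are permuted transitively by $M$. If they are finite, then $H\cap N$ has finite index in $N$, and it is the required subgroup. So assume they are infinite.

Suppose some $N$-orbit is contained in $E$ up to finitely many points. Since $E$ differs from each of its translates by a finite set, the same is true of every $N$-orbit. The boundary of $E$ with respect to generators of $N$ is finite, and every $N$-orbit that avoids this boundary is then contained in $E$. So $E$ is cofinite, a contradiction. The same argument applies to the complement of $E$.

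Thus $E$ induces a cut on every $N$-orbit, and $H\cap N$ has codimension one in $N$. Also, each $N$-orbit meets the finite boundary, so there are finitely many of them. Hence there is $t\in H\setminus N$. By induction, $H\cap N$ contains a finitely generated $M'$ of depth at least $\dep(M)-2$. The group $\langle M',t\rangle$ has depth at least $\dep(M')+1$.
\end{proof}

\begin{lemma}\label{lem:rank}
Let $y\in X$ have finite rank, and let $L\le\stab(y)\cap L_0$ be finitely generated. Then $\rho(y)\ge\dep(L)$.

If equality holds, then every sequence with $b_{g_n}\to y$ has a subsequence of the form $g_n=u_ng$, where $g\in G$ is fixed, $u_n\in L$, and $|g_n|-f_y(u_n)$ is constant.
\end{lemma}

\begin{proof}
Let $k=\dep(L)$ and $\theta=f_y|_L$. Apply Lemmas \ref{lem:descent} and \ref{lem:depth} alternately, $k$ times. After $j<k$ rounds the current subgroup has depth at least $k-j$, so it is infinite and we may continue. In each round the homomorphism is a restriction of $\theta$.

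We end with a point $z$ of rank at most $\rho(y)-k$, which proves the inequality. Multiplying the elements given by Lemma \ref{lem:descent}(2), we obtain $l_n\in L$ along a subsequence, such that $b_{l_ng_n}\to z$ and $|l_ng_n|-|g_n|-\theta(l_n)$ is constant. If $\rho(y)=k$, then $z$ is an isolated point $b_g$, so $l_ng_n=g$ eventually. Put $u_n=l_n^{-1}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:main}]
Let $L_0\rhd\cdots\rhd L_m$ be a chain with $[G:L_0]<\infty$. Lemma \ref{lem:rank}, applied to a point with a finite orbit, gives $\hgt(\p\Gamma)\ge\dep(L_0)\ge m$. This is the first inequality. We may now take $m=\hd(G)$.

Suppose $G$ is not virtually Abelian. Choose a finite index subgroup $B\le G$ with the largest possible first Betti number; this is possible since $\hd(G)<\infty$. Let $K$ be the kernel of the map from $B$ to its torsion-free Abelianization. A finitely generated finite-by-Abelian group is virtually Abelian, so $K$ is infinite.

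Take distinct $k_j\in K$ such that $b_{k_j}$ converges, say to $h$. By Proposition \ref{prop:countable}, some point $y=\lim_n a_n.h$, with $a_n\in B$, has a finite $B$-orbit. The group $L=\stab(y)\cap B\cap L_0$ has finite index in $G$. By the choice of $B$, the homomorphism $f_y|_L$ extends to a homomorphism $\psi:B\to\mathbb{Q}$, which vanishes on $K$. Let $g_n=a_nk_{j(n)}$, with $j(n)$ growing fast enough that
$$ b_{g_n}\to y\qquad\text{and}\qquad |g_n|-\psi(g_n)=|a_nk_{j(n)}|-\psi(a_n)\to\infty. $$
In the equality case of Lemma \ref{lem:rank} we would have $g\in B$, and
$$|g_n|-\psi(g_n)=|g_n|-f_y(u_n)-\psi(g)$$
would be constant along a subsequence. Hence
$$ \hgt(\p\Gamma)\ \ge\ \rho(y)\ \ge\ \dep(L)+1\ =\ \dep(L_0)+1, $$
which gives the second inequality.

Finally, if $L_m$ is finite then $G$ is elementary amenable, and hence virtually nilpotent. In all other cases $\dep(L_0)=m+1$, which gives the third inequality.
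\end{proof}

\section{Virtually Abelian groups}

The piecewise affine structure of word length in these groups goes back to Benson \cite{Benson}. We derive what we need from Parikh's theorem and quantifier elimination for Presburger arithmetic.

\begin{proposition}\label{prop:abelian}
If $G$ is virtually $\Z^d$, then $\hgt(\p\Gamma)\le d$ for every Cayley graph $\Gamma$ of $G$.
\end{proposition}

\begin{proof}
Let $N\cong\Z^d$ be a normal subgroup of finite index, and let $R\ni1$ be a transversal. Put $D_r(n)=|nr|$ for $n\in N$ and $r\in R$. A word with value $nr$ traces a path from $N$ to $Nr$ in the finite graph $N\backslash G$. Both $n$ and the length of the word are linear functions of the numbers of times that the edges are used. By Parikh's theorem, $D_r$ is definable in Presburger arithmetic.

Consequently there are integers $q,C$ and a finite set $\Lambda$ of integer linear forms on $N$ with the following property. Declare $n\sim n'$ if $n\equiv n'\pmod q$ and, for each $\lambda\in\Lambda$, the numbers $\lambda(n),\lambda(n')$ are equal, or both above $C$, or both below $-C$. Then on each of the finitely many classes, every $D_r$ agrees with a rational affine function.

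Enlarge $\Lambda$ so that it spans the dual space and is invariant under conjugation by $G$. Arrange also that it contains a non-zero multiple of every non-zero difference between conjugates of the linear parts of these affine functions. Let $\overline N$ be the closure of $N$ in $(\Z/q\Z)^d\times(\Z\cup\{\pm\infty\})^\Lambda$.

Fix $g\in G$ and $r\in R$, and write $gr=n_0r'$ with $n_0\in N$ and $r'\in R$. With additive notation in $N$,
$$ f_{b_{nr}}(g)=D_{r'}(gng^{-1}+n_0)-D_r(n). $$
Along a sequence that converges in $\overline N$, the right side is eventually given by one affine function, whose linear part is a multiple of a form in $\Lambda$. It is bounded by $|g|$, so it is eventually constant. Thus $(n,r)\mapsto b_{nr}$ extends to a continuous surjection $\overline N\times R\to X$.

For $\xi\in\overline N$, let $j(\xi)$ be the dimension of the span of the forms that are finite at $\xi$. Every form of $\Lambda$ in this span is finite at $\xi$. If $\xi'$ is close to $\xi$, then these forms take the same values at both points, and the remaining forms have the same signs. So either $\xi'=\xi$ or $j(\xi')>j(\xi)$. By induction, $j\le d-k$ on $\overline N^{(k)}$, and $\overline N^{(d+1)}=\emptyset$.

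Under a continuous surjection of compact metric spaces, the image of the $k$-th derived set contains the $k$-th derived set of the image. Therefore $(\p\Gamma)^{(d)}=X^{(d+1)}=\emptyset$.
\end{proof}

\section{Height three}

\begin{proposition}\label{prop:three}
If $G$ is not virtually nilpotent and $\hd(G)=1$, then no Cayley graph of $G$ has $\hgt(\p\Gamma)=3$.
\end{proposition}

The word length has a minimum on each coset of an infinite cyclic subgroup. We show that a boundary of height three has no room for the horofunctions that arise at these minima.

\begin{proof}
Assume that $\hgt(\p\Gamma)=3$. Take a finite index subgroup $L\le G$, a surjection $\chi:L\to\Z$, and $x\in L$ with $\chi(x)=1$. The kernel $K$ of $\chi$ is finitely generated. Since $\hd(G)=1$, every homomorphism from a finite index subgroup of $L$ to $\Z$ is a rational multiple of $\chi$. Likewise, no finite index subgroup of $K$ surjects onto $\Z$. Indeed, such a subgroup $K_0$ could be taken characteristic in $K$, and $K_0\langle x\rangle\rhd K_0$ would begin a chain of length two.

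Let $T$ consist of $x^{\pm1}$ and a finite symmetric generating set of $K$. We view $L$-orbits as graphs with respect to $T$.

\medskip
\emph{Step 1: thick points.} Call $A\subset G$ \emph{thin} if the number of its elements of length at most $r$ is bounded by a polynomial in $r$. Call $h\in X$ \emph{thick} if $\{g:b_g\in V\}$ is not thin for any neighborhood $V$ of $h$. The thick points form a closed invariant set $Y\subset\p\Gamma$.

If $h\in Y$ and $M\le\stab(h)$ is thin and finitely generated, then
\begin{equation}\label{eq:thick}
\rho(h)>\dep(M)
\end{equation}
for any chain starting at $M$. Indeed, we can choose $b_{g_n}\to h$ with the cosets $Mg_n$ all distinct, and this rules out equality in Lemma \ref{lem:rank}.

Let $A=\{g\in G:|x^ng|\ge|g|\text{ for all }n\in\Z\}$. A shortest element of any coset $\langle x\rangle g$ lies in $A$. Since $|x^n|$ grows linearly, each such coset has $O(r)$ elements of length at most $r$, uniformly. By Gromov's theorem $G$ is not thin, so $A$ is not thin. By compactness, the closure of $\{b_g:g\in A\}$ contains some $v\in Y$, and
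\begin{equation}\label{eq:valley}
f_v(x^n)\ge0\qquad\text{for all }n\in\Z.
\end{equation}

\medskip
\emph{Step 2: slopes.} The set $X^{(3)}$ is finite and invariant. So for each $t\in X^{(3)}$ there is a \emph{slope} $\lambda(t)\ne0$ such that $f_t-\lambda(t)\chi$ is bounded on $L$. The slope is constant on $L$-orbits.

Choose disjoint clopen neighborhoods $U_t$ of these points, so small that for $h\in U_t$ and $s\in T$ we have $f_h(s)=f_t(s)$, and $s.h\notin U_{t'}$ for $t'\ne s.t$. Put $U=\bigcup_tU_t$, and set $\lambda=\lambda(t)$ on $U_t$. Along a path that starts at $h\in U_t$, has label $l$ and stays in $U$, the function $\lambda$ is constant and $f_h(l)=f_t(l)$. If the path is closed, applying this to its powers gives
\begin{equation}\label{eq:loop}
f_h(l)=\lambda(h)\chi(l).
\end{equation}

\medskip
\emph{Step 3: a sign function.} We construct a continuous $\sigma:X\to\{\pm1\}$ such that every $p\in Y$ of rank at least $2$ satisfies:
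\begin{itemize}
\item[(a)] $\sigma(k.p)=\sigma(p)$ for $k\in T\cap K$, and $\sigma(x.p)\le\sigma(p)$;
\item[(b)] if $x^n.p=p$ with $n>0$, then $f_p(x^n)$ is non-zero and has sign $\sigma(p)$.
\end{itemize}
Start with $\sigma=\sgn\lambda$ on $U$ and $\sigma=1$ elsewhere. By Step 2, this works on all orbits contained in $U$. Only finitely many points of rank at least $2$ lie outside $U$, and they have rank exactly $2$. Let $O=L.h\subset Y$ be the orbit of one of them. It suffices to achieve (a) and (b) on $O$ by changing $\sigma$ at finitely many of its points, because each change extends to a clopen neighborhood with no other point of rank at least $2$. Let $H$ be the stabilizer of $h$ in $L$.

Suppose first that $H\not\subset K$. Then $f_h=\mu\chi$ on $H$ for some real $\mu$. Otherwise $(f_h,\chi)$ would map a two-generated subgroup $M\le H$ onto a copy of $\Z^2$. The kernel would be finite, as $\dep(M)\le\rho(h)=2$. Since $f_h$ and $\chi$ are $O(|\cdot|)$, the group $M$ would be thin, contradicting \eqref{eq:thick}. By \eqref{eq:cocycle}, it follows that $f_p(l)=\mu\chi(l)$ whenever $p\in O$ and $l.p=p$.

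If $O$ is finite, then $\mu\ne0$ because $f_h$ is unbounded. If $O$ is infinite, then all but finitely many of its points lie in infinite components of the graph $O\cap U$. We claim that each such component $Q$ contains a closed path on whose label $\chi$ is non-zero. If not, $\chi$ defines a level function on $Q$. Only finitely many points of $Q$ have a neighbor outside $Q$. The levels are unbounded, since otherwise a bounded power of $x$ would take each point of $Q$ to one of these finitely many. At levels beyond those of these points, $Q$ contains whole $K$-orbits. So $O$ has infinitely many $K$-orbits, contrary to $H\not\subset K$. This proves the claim, and \eqref{eq:loop} gives $\lambda=\mu$ on $Q$. For both finite and infinite $O$ we may therefore put $\sigma=\sgn\mu$ on $O$.

Now suppose that $H\subset K$. Then $\chi$ descends to $O$, its level sets are the $K$-orbits, and (b) is vacuous. For large $C$, the sets $\{\chi>C\}$ and $\{\chi<-C\}$ are connected in $L$, and their images in $O$ lie in $U$. Let $\lambda_+$ and $\lambda_-$ be the slopes there. By Step 2, $f_h-\lambda_\pm\chi$ is bounded on the corresponding part of $L$. We cannot have $\lambda_-<0<\lambda_+$, as $f_h$ would then be bounded below on $L$. Put $\sigma=\sgn\lambda_+$ on $\{\chi\ge0\}$ and $\sigma=\sgn\lambda_-$ on $\{\chi<0\}$. Then (a) holds. If the level sets are finite, we have changed finitely many values. If they are infinite, there are infinitely many $x$-orbits in $O$, and all but finitely many lie in $U$. Hence $\lambda_+=\lambda_-$, and again only finitely many values have changed.

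\medskip
\emph{Step 4: the contradiction.} The set $Z$ of points of $Y$ that violate (a) is compact and consists of points of rank $1$. So $Z$ is finite. Also, the stabilizer in $L$ of a point of $Y$ of rank $1$ lies in $K$. This follows from \eqref{eq:thick}, since an element of $L\setminus K$ generates a thin subgroup of depth $1$. Together with (b) and \eqref{eq:valley}, this shows that $v$ is not $x$-periodic.

The sequence $\sigma(x^n.v)$ increases at most finitely often, so it has limits $\sigma_\pm$ as $n\to\pm\infty$. Let $\nu$ be a weak limit point of the measures $\frac1n\sum_{j=0}^{n-1}\delta_{x^j.v}$. It is $x$-invariant, so it is carried by periodic points. These points lie in $Y$, have rank at least $2$, and satisfy $\sigma=\sigma_+$. By \eqref{eq:cocycle} and \eqref{eq:valley}, $\int f_p(x)\,d\nu(p)\ge0$. Thus (b) gives $\sigma_+=1$. The same argument along the backward orbit gives $\sigma_-=-1$.

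It follows that $L.v$ meets $Z$. So $v$ has rank $1$, its stabilizer in $L$ lies in $K$, and $\chi$ descends to $L.v$. On a level set that avoids $Z$, the function $\sigma$ is constant. Hence $\sigma=1$ on all high levels and $\sigma=-1$ on all low levels. Every $x$-orbit in $L.v$ must then meet $Z$, so there are finitely many of them.

This means that $v$ is fixed by a finite index subgroup $K_0\le K$, which we may take normal in $L$. The homomorphism $f_v|_{K_0}$ vanishes. Every $l\in L$ has the form $rx^nk$, with $k\in K_0$ and $r$ in a fixed finite set, and
$$ f_v(l)=f_v(rx^n)\ge f_v(x^n)-|r|\ge-|r|. $$
So the horofunction $v$ is bounded below on $L$, a contradiction.
\end{proof}

\section{Countable boundaries}\label{sec:countable}

We use the algebraic torus theorem of Dunwoody and Swenson \cite{DS}. It states that a finitely generated group with a virtually polycyclic subgroup of codimension one satisfies one of the following:
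\begin{itemize}
\item it is virtually polycyclic;
\item it has a non-elementary Fuchsian quotient with virtually polycyclic kernel;
\item it splits non-trivially over a virtually polycyclic subgroup.
\end{itemize}
We also need a standard fact, whose proof we include.

\begin{lemma}\label{lem:fp}
In a finitely presented group $L$, every codimension one subgroup $H$ contains a finitely generated subgroup of codimension one in $L$.
\end{lemma}

\begin{proof}
Let $C$ be the finite set of edges that leave a cut $E$ in the Schreier graph of $L/H$. Take a finite connected subgraph $\Delta$ that contains the base point, $C$, and every closed path that meets $C$ and is labelled by a defining relator. Let $H_0\le H$ be generated by the labels of the closed paths in $\Delta$ at the base point. This group is finitely generated, and $\Delta$ lifts isomorphically to the Schreier graph of $L/H_0$. Let $C_0$ be the lift of $C$.

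Closed paths in the lift of $\Delta$ cross $C_0$ an even number of times. So do all closed paths labelled by relators, since those that meet $C_0$ lie in this lift. Modulo relators, every closed path at the base point is a closed path in the lift of $\Delta$. Hence every closed path crosses $C_0$ evenly, and $C_0$ is the set of edges leaving some $E_0\subset L/H_0$.

If $E_0$ or its complement were finite, we could push its indicator function forward modulo $2$. This would give a finite subset of $L/H$ with edge boundary $C$, so $E$ would be finite or cofinite. Therefore $E_0$ is a cut.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:countable}]
All subgroups of a finitely generated virtually nilpotent group are finitely presented, so (1) implies (2) and (3).

Suppose that $G$ is not virtually nilpotent. By Proposition \ref{prop:countable}, some point of $X$ is fixed by a finitely generated subgroup that is not virtually nilpotent. Choose such a point $y$ of least rank, and such a subgroup $L\le\stab(y)$. Lemma \ref{lem:descent} gives a codimension one subgroup $H\le L$ that fixes a point of smaller rank. By the choice of $y$, the group $H$ is locally virtually nilpotent.

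If (3) holds, $H$ is finitely generated. If (2) holds, Lemma \ref{lem:fp} lets us replace $H$ by a finitely generated subgroup. In both cases $L$ has a virtually polycyclic subgroup of codimension one, and the algebraic torus theorem applies.

The group $L$ has subexponential growth, so it has no non-Abelian free subgroup. This excludes the Fuchsian case. It also forces any splitting to be an amalgam whose edge group has index two on both sides, or an ascending HNN extension. In all remaining cases $L$ is elementary amenable, and hence virtually nilpotent. This contradicts the choice of $L$.
\end{proof}

\end{document}
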